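\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\phi\varphi
\newcommand{\ow}{\overline{w}}

\begin{document}

\title{Hardness of edge colouring\\ in graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The purpose of this paper is to decide whether excluding a minor makes
the chromatic index easy to compute. We show that, unless
$\mathrm{P}=\mathrm{NP}$, it does not: it is NP-complete to decide
whether a simple graph of maximum degree $7$ with no $K_{10}$ minor is
$7$-edge-colourable. If parallel edges are allowed, the corresponding
statement holds for every maximum degree $\Delta\ge 7$, with the same
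excluded minor. Our graphs are assembled from planar graphs and graphs
of bounded treewidth by gluing along at most three vertices, so the
problem stays NP-complete even when a suitable graph with one crossing
is excluded. The proof rests on a negator for $\Delta$ colours whose
treewidth is bounded independently of~$\Delta$.
\end{abstract}

\section{Introduction}

In this paper we study the complexity of edge colouring in classes of
graphs that are closed under taking minors. By Vizing's theorem
\cite{V64}, a simple graph of maximum degree $\Delta$ has chromatic
index $\Delta$ or $\Delta+1$. Telling the two values apart is
NP-complete, as Holyer \cite{Holyer} proved for $\Delta=3$ and Leven
and Galil \cite{LG} for every larger $\Delta$. Their reductions join
gadgets according to an arbitrary Boolean formula and place no bound on
the complete minors of the resulting graphs.

For many graph problems such a reduction can be made planar, which
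settles the complexity for every minor-closed class containing the
planar graphs. Edge colouring has resisted this treatment. The planar
case was listed as open by Johnson \cite{Johnson} in 1985, and again in
the revision of his table published in 2022 \cite{FMSS}. Chrobak and
Nishizeki \cite{CN} conjectured that it is NP-complete for maximum
degrees $4$ and $5$. In the opposite direction, Seymour conjectured
that the chromatic index of a planar graph is its fractional chromatic
index rounded up (see \cite{Seymour}), and this number can be computed
in polynomial time. To our knowledge, even the following much weaker
form of the conjecture of Chrobak and Nishizeki has remained undecided:
\textit{is edge colouring NP-complete on at least one proper
minor-closed class?}

Several results speak for a negative answer. The chromatic index of
graphs of bounded treewidth can be found in polynomial time
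\cite{Bodlaender}, and so can that of cubic graphs in the projective
plane \cite{IKMMS}. A simple $d$-degenerate graph with $\Delta\ge 2d$
is $\Delta$-edge-colourable \cite{V65}, so in each proper minor-closed
class of simple graphs only finitely many values of $\Delta$ are of
interest. Simple planar graphs are $\Delta$-edge-colourable as soon as
$\Delta\ge 7$ \cite{SZ,V65,Zhang}, and Feng, Gao, and Wu \cite{FGW}
extended this to graphs with no $K_5$ minor.

We prove that the answer is nevertheless positive. \textit{Deciding
$7$-edge-colourability is NP-complete for simple graphs of maximum
degree $7$ with no $K_{10}$ minor.} The full statement, which covers
every $\Delta\ge 7$, is Theorem~\ref{thm:main}. Our graphs are in fact
rather close to planar ones. They have the structure that Robertson and
Seymour \cite{RS} found in graphs excluding a minor with one crossing,
a setting in which, for example, a maximum cut can still be computed in
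polynomial time \cite{Kaminski}. We make no claim about planar graphs
themselves.

To keep complete minors small, we attach each nonplanar gadget to the
rest of the graph at only three vertices. The rest of the graph then
sees just three sets of colours, one at each vertex of attachment. We
construct a gadget, called a selector, which forces the second of these
sets to coincide with the first or with the third. This all-or-nothing
choice can be read as the direction of an edge. Counting colours in the
planar part of the graph then imposes lower bounds on weighted
in-degrees, and these suffice to express satisfiability.

The selector is a chain of negators. For three colours, negators are a
standard tool in the construction of snarks \cite{Fiol,MRS}, and the
smallest of them is Holyer's inverting component. Inverting components
for more colours go back to Leven and Galil \cite{LG}. We need one that
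has bounded treewidth and passes the colours of its unequal pair of
edges on to a third pair, and we build it in Section~\ref{sec:blocks}.
Section~\ref{sec:orient} deals with the orientation problem and
Section~\ref{sec:hard} with the reduction. Apart from the
NP-completeness of planar $3$-satisfiability and elementary facts about
minors, the proofs are self-contained.

Let us finish with some conventions. Graphs are finite and have no
loops. They may have parallel edges unless they are called
\textit{simple}. A \textit{$k$-sum} of two graphs is obtained by
identifying a complete subgraph on $k$ vertices of the first with one
of the second and possibly deleting some of its edges. We use two
standard facts: treewidth does not increase under taking minors, and a
$4$-connected simple graph that is a minor of a $k$-sum with $k\le 3$
is a minor of one of the summands. Background on these notions can be
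found in \cite{Diestel}. The symbols $\sqcup$ and $\oplus$ stand for
disjoint union and symmetric difference.

\section{Multipoles and their colourings}
\label{sec:multipoles}

Throughout the paper $\Delta\ge 3$ is a fixed integer. A
\emph{multipole} is a graph that may also have \emph{dangling edges},
each incident with only one vertex. Two dangling edges are
\emph{joined} by merging them into one edge between their vertices. A
multipole is \emph{regular} if each of its vertices is incident with
exactly $\Delta$ edges, the dangling ones included. A \emph{colouring}
always means a proper edge colouring with colours $1,\dots,\Delta$.

In a regular multipole every colour occurs exactly once at every
vertex. This gives the usual parity condition.

\begin{lemma}[Parity lemma]\label{lem:parity}
In a colouring of a regular multipole of even order, every colour
occurs on an even number of dangling edges.
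\end{lemma}

A \emph{bundle} is a set of edges with a common end-vertex. For a
bundle $A$ and a colouring $\phi$ we write $\phi(A)$ for the set of
colours used on $A$, so that $|\phi(A)|=|A|$.

Our basic device compares two bundles of the same size $k<\Delta$. The
\emph{coupling} $[A\mid B]$ consists of two vertices joined by
$\Delta-k$ parallel edges, the first vertex being incident with the
edges of $A$ and the second with those of $B$. The parallel edges must
receive precisely the colours missing on $A$, and also precisely those
missing on $B$. Hence colourings of the two bundles extend to the
coupling if and only if $\phi(A)=\phi(B)$. We write $[A,e\mid B,f]$ for
$[A\cup\{e\}\mid B\cup\{f\}]$.

\section{Construction blocks}
\label{sec:blocks}

In this section we describe the multipoles from which our graphs are
made and determine their colouring properties. The first of them is
planar. The others are derived, one after another, from the Petersen
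graph.

\subsection{Collectors}

Take two disjoint paths $u_1u_2u_3$ and $v_1v_2v_3$ and join each $u_j$
to $v_j$ by $\Delta-2$ parallel edges. Attach one dangling edge to each
of $u_1$ and $u_3$, the \emph{inputs}, and one to each of $v_1$ and
$v_3$, the \emph{outputs}. The result is a regular multipole of order
$6$, called a \emph{switch}. It can be drawn in a rectangle with the
inputs on the left and the outputs on the right.

With its dangling edges, each of the two paths has four edges. For any
colours $\alpha$ and $\beta$, equal or not, we can give both paths the
same proper colouring that begins with $\alpha$ and ends with $\beta$.
If $\alpha\ne\beta$, we can also colour the first path
$\alpha,\beta,\alpha,\beta$ and the second $\beta,\alpha,\beta,\alpha$.
In both cases $u_j$ and $v_j$ see the same two colours, so the
colouring extends to the parallel edges. Thus a switch can pass any two
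colours from its inputs to its outputs in either order.

Let $n\ge 2$ be even. Draw $n$ horizontal lines, and insert switches on
pairs of neighbouring lines, from left to right, one for each of the
$\binom n2$ comparisons made by bubble sort. At the right end join the
first line to the second, the third to the fourth, and so on. We obtain
a regular multipole of even order with $n$ dangling edges, which we
call a \emph{collector}. It can be drawn in a disc with all dangling
edges ending on the boundary.

\begin{lemma}\label{lem:collector}
An assignment of colours to the dangling edges of a collector extends
to a colouring if and only if every colour is used an even number of
times.
\end{lemma}

\begin{proof}
Necessity follows from the parity lemma. Conversely, colour the
switches so that they sort the given colours. If every colour is used
an even number of times, then any two lines joined at the right end
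carry the same colour.
\end{proof}

\subsection{Weighted dyads}
\label{sec:dyads}

For $1\le k\le\Delta-2$ let $D_k$ be the regular multipole formed by
the four couplings
$$
[P\mid U,f],\qquad [U,y\mid W,e],\qquad [W,x\mid Q,g],\qquad
[r,e\mid f,g].
$$
Here $|P|=k+1$ and $|U|=|W|=|Q|=k$, and lower-case letters denote
single edges. An edge named twice joins the two vertices at which it is
named. The dangling edges are therefore the \emph{input} $(x,P)$, the
\emph{output} $(y,Q)$, and the edge $r$.

Denote the first and the second vertex of the $j$-th coupling by $s_j$
and $t_j$. If multiplicities are ignored, $D_k$ consists of the hexagon
$t_1s_2t_2s_3t_3t_4$, the path $t_2s_4t_4$, and the edge $s_1t_1$.
Apart from $s_1$, this is the Petersen graph with a path of length $2$
removed, called the \emph{dyad} in \cite{MRS}. The next lemma is a
local form of the known fact that the Petersen graph with any perfect
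matchings added cannot be coloured with as few colours as its degree
(see \cite{GS}). We prove it directly.

\begin{lemma}\label{lem:dyad}
If a colouring $\phi$ of $D_k$ satisfies $\phi(x)\in\phi(P)$, then
$\phi(y)\in\phi(Q)$.
\end{lemma}

\begin{proof}
We identify edges with their colours. The four couplings give
$$
P=U\sqcup\{f\},\quad U\sqcup\{y\}=W\sqcup\{e\},\quad
W\sqcup\{x\}=Q\sqcup\{g\},\quad \{r,e\}=\{f\}\sqcup\{g\}.
$$
Suppose that $x\in P$ and $y\notin Q$.

If $y\in W$, then $y=g$ by the third equality. Since $e\notin W$, we
have $e\ne y=g$. The fourth equality now gives $e=f$ and the second
gives $e\in U$, which contradicts $f\notin U$.

Hence $y\notin W$, and the second equality yields $y=e$ and $U=W$. As
$x\notin W$, the first equality gives $x=f$, and so $x\ne g$. By the
third equality, $x\in Q$ and $g\in W$. Since $e\notin W$, we get
$e\ne g$ and therefore $e=f$. Altogether $y=e=f=x\in Q$, a
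contradiction.
\end{proof}

\subsection{Negators}

Arrange $D_{\Delta-2},D_{\Delta-3},\dots,D_1$ in a row. For $k\ge 2$
join the output $(y,Q)$ of $D_k$ to the input $(x,P)$ of $D_{k-1}$;
both bundles have $k$ edges. Attach the $\Delta-1$ edges of the bundle
$P$ of $D_{\Delta-2}$ to a new vertex $\tau$, and give $\tau$ one
dangling edge $p$. Attach the $\Delta-2$ edges $r$ to a new vertex
$\rho$, and give $\rho$ two dangling edges.

The resulting multipole $N$ is regular and has even order. Its six
dangling edges form three \emph{connectors}: $I$ consists of $p$ and
the edge $x$ of $D_{\Delta-2}$, $O$ consists of the two output edges of
$D_1$, and the \emph{residual} connector $R$ consists of the dangling
edges at $\rho$. We call $N$ the \emph{negator}. The following
proposition says that it is an analogue, for $\Delta$ colours, of a
perfect negator in the sense of \cite{MRS}.

\begin{proposition}\label{prop:negator}
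An assignment of colours to the dangling edges of $N$ extends to a
colouring if and only if $R$ receives two distinct colours, one of $I$
and $O$ receives the same two colours, and the other is monochromatic.
\end{proposition}

\begin{proof}
Consider a colouring of $N$. The bundle $P$ at $\tau$ carries every
colour except that of $p$. If $I$ is not monochromatic, then
$D_{\Delta-2}$ satisfies the assumption of Lemma~\ref{lem:dyad}. The
conclusion of that lemma for $D_k$ is its assumption for $D_{k-1}$, and
its conclusion for $D_1$ says that $O$ is monochromatic. Thus at least
one of $I$ and $O$ is monochromatic. The edges of $R$ are adjacent and
have distinct colours. By the parity lemma, the other one of $I$ and
$O$ carries these two colours.

For the converse we start from two particular colourings. In both of
them $p$ has colour $\Delta$, the connector $R$ has colours $1$ and
$\Delta$, and in $D_k$ we put $P=\{1,\dots,k+1\}$, $Q=\{1,\dots,k\}$,
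and $r=k+1$. The remaining edges of $D_k$ are coloured as follows.
$$
\begin{array}{l|c|c|c|c}
 & x=y=e & U=W & f & g\\ \hline
\text{first colouring} & 1 & \{2,\dots,k+1\} & 1 & k+1\\
\text{second colouring} & \Delta & \{1,\dots,k\} & k+1 & \Delta
\end{array}
$$
The four equalities in the proof of Lemma~\ref{lem:dyad} hold in both
cases, and all colours occur at $\tau$ and at $\rho$. In the first
colouring $O$ is monochromatic, and in the second $I$ is.

We next show that the colour of the monochromatic connector can be
changed at will. Let $Z\in\{I,O\}$ have colour $\gamma$ on both edges,
and let the other two connectors have colours $\alpha$ and $\beta$.
Take a colour $\delta\ne\gamma$ with
$\{\gamma,\delta\}\ne\{\alpha,\beta\}$. Since $N$ is regular, the
$(\gamma,\delta)$-alternating path that starts with one edge of $Z$
ends with another dangling edge. If that edge were outside $Z$, then
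after exchanging the colours on the path neither $I$ nor $O$ would be
monochromatic, which is impossible. The path therefore ends in $Z$. The
exchange gives $Z$ the colour $\delta$ and affects no other dangling
edge. As $\Delta\ge 3$, at most two such steps lead to any prescribed
colour of $Z$.

Finally, a permutation of the colours puts any ordered pair of distinct
colours on the other one of $I$ and $O$, and the colours of the two
edges of $R$ may be interchanged freely. Hence every assignment
described in the statement extends.
\end{proof}

\subsection{Selectors}

Let $k\in\{1,2\}$. Take $4k-1$ copies $N_j(I_j,O_j,R_j)$ of the negator
and join $O_j$ to $I_{j+1}$ for $1\le j<4k-1$. Add three vertices $a$,
$b$, and $c$, the \emph{terminals}. Attach the edges of $R_j$ to $a$ if
$j\equiv 1$, to $b$ if $j\equiv 2$, and to $c$ if $j\equiv 3\pmod 4$.
Let each remaining dangling edge end in a new vertex of degree $1$. The
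resulting graph $\Sigma_k$ is called a \emph{selector}. We denote the
bundles at its terminals by $A$, $B$, and $C$; each has $2k$ edges.

The next proof uses the alternation of connectors along a chain of
negators, which is familiar from the cubic case (see \cite{MRS}).

\begin{proposition}\label{prop:selector}
Three sets $\mathcal A$, $\mathcal B$, and $\mathcal C$ of $2k$ colours
occur as $\phi(A)$, $\phi(B)$, and $\phi(C)$ in a colouring $\phi$ of
$\Sigma_k$ if and only if $\mathcal B=\mathcal A$ or
$\mathcal B=\mathcal C$.
\end{proposition}

\begin{proof}
Put $L_0=I_1$ and $L_j=O_j$ for $j\ge 1$. By
Proposition~\ref{prop:negator}, in any colouring exactly one of
$L_{j-1}$ and $L_j$ is monochromatic, and the other has the colours of
$R_j$. If the monochromatic connectors are those with even index, then
$\phi(R_j)=\phi(R_{j+1})$ for all odd $j<4k-1$, and so
$\phi(A)=\phi(B)$. Otherwise $\phi(R_j)=\phi(R_{j+1})$ for all even
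$j$, and so $\phi(B)=\phi(C)$.

Conversely, let $\mathcal A=\mathcal B$. Split this set into $k$ pairs,
and give the first pair to $R_1$ and $R_2$ and the second, if $k=2$, to
$R_5$ and $R_6$. Distribute $\mathcal C$ over $R_3$ and, if $k=2$,
$R_7$; in the latter case give $R_4$ the colours of $R_3$. Colour $L_j$
like $R_j$ for odd $j$, and monochromatically for even $j$. By
Proposition~\ref{prop:negator} this extends to all the negators. The
case $\mathcal B=\mathcal C$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:width}
The graph obtained from $\Sigma_k$ by adding the triangle $abc$ has
treewidth at most $8$.
\end{lemma}

\begin{proof}
We may ignore parallel edges and vertices of degree $1$. Remove the
terminals and the copies of $\rho$. List the remaining vertices negator
by negator. In each negator begin with $\tau$ and continue with
$D_{\Delta-2},\dots,D_1$, listing each dyad in the order
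$s_1,t_1,s_2,t_2,s_3,t_3,t_4,s_4$.

Call a listed vertex \emph{active} if it has a neighbour that is not
yet listed, and let $s_2^-$ denote the vertex $s_2$ of the preceding
dyad, if there is one. After the successive vertices of a dyad, the
active vertices are among
\begin{gather*}
\{s_2^-,s_1\},\quad \{s_2^-,t_1\},\quad \{s_2^-,t_1,s_2\},\quad
\{s_2^-,t_1,s_2,t_2\},\\
\{t_1,s_2,t_2,s_3\},\quad \{t_1,s_2,t_2,t_3\},\quad
\{s_2,t_2,t_3,t_4\},\quad \{s_2,t_3\}.
\end{gather*}
After $\tau$ they are among $\{s_2^-,\tau\}$. For each vertex form a
bag consisting of that vertex and the vertices active just before it.
This is a path decomposition with bags of size at most $5$. Add to each
bag the vertex $\rho$ of the current negator and the three terminals.
We obtain a path decomposition of the whole graph with bags of size at
most $9$.
\end{proof}

\section{Weighted orientations of planar graphs}
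\label{sec:orient}

We now describe the problem that selectors will encode. It is a variant
of the constraint graphs of Hearn and Demaine \cite{HD}, with weights
chosen to keep the number of colours small.

Our source of hardness is the theorem of Lichtenstein
\cite{Lichtenstein} that satisfiability is NP-complete for formulas in
conjunctive normal form with at most three literals per clause and with
a planar variable--clause incidence graph. Let $F$ be such a formula.
We may assume that every variable occurs in $F$ and that none occurs
twice in the same clause.

Draw the incidence graph of $F$ in the plane. Replace the vertex of a
variable with $\ell$ occurrences by a cycle of length $4\ell$, and
attach its $\ell$ edges, in their cyclic order, to every fourth vertex
of the cycle. The resulting plane graph $\Gamma$ has three kinds of
vertices: the \emph{clause vertices}, the \emph{occurrence vertices} of
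degree $3$ on the cycles, and the \emph{intermediate vertices} of
degree $2$ on the cycles.

At each occurrence vertex $v$ we mark one edge of its cycle. It is the
edge that precedes $v$ in the clockwise direction if the occurrence is
positive, and the edge that follows $v$ if it is negative. For an edge
$e$ with an end $v$ define the \emph{weight} $w(e,v)$ to be $3$ if $v$
is an occurrence vertex and $e$ is its marked edge, and $1$ otherwise.
Let $\ow(e,v)$ denote the weight of $e$ at its other end. The
\emph{demand} $d(v)$ is $2$ for occurrence vertices and $1$ for all
other vertices. An orientation of $\Gamma$ is \emph{admissible} if
$$
\sum_{e\text{ enters }v} w(e,v)\ge d(v)\qquad\text{for every vertex }v.
$$

\begin{lemma}\label{lem:orient}
If $\Gamma$ has an admissible orientation, then $F$ is satisfiable.
\end{lemma}

\begin{proof}
Every vertex of a variable cycle is entered by an edge of that cycle,
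because an edge from a clause vertex contributes only $1$ to a demand
of $2$. Hence each of these cycles is directed. Declare a variable true
if its cycle is directed clockwise. Every clause vertex is entered by
an edge from some occurrence vertex $v$. Only one edge enters $v$, so
it must be the marked one. This means that the literal represented by
$v$ is true.
\end{proof}

For each vertex $v$ of $\Gamma$ we put
$$
m(v)=2d(v)+\sum_{e\ni v}\ow(e,v).
$$
This number equals $7$ at occurrence vertices and is at most $5$ at
clause vertices. An intermediate vertex is incident with at most one
marked edge, so there it equals $4$ or $6$.

\section{A hard family of graphs}
\label{sec:hard}

From now on let $\Delta\ge 7$. We turn $\Gamma$ into a graph $G$ of
maximum degree $\Delta$ as follows.

\begin{itemize}
\item For each edge $e=uv$ of $\Gamma$ take a selector $\Sigma_k$ with
$2k=w(e,u)+w(e,v)$. Add three vertices $a'$, $b'$, and $c'$, which form
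with its terminals $a$, $b$, and $c$ the couplings
$$
[A\mid Y(e,u)],\qquad [B\mid X(e,u)\sqcup X(e,v)],\qquad
[C\mid Y(e,v)].
$$
The new bundles have sizes $|Y(e,u)|=|Y(e,v)|=2k$, $|X(e,u)|=w(e,u)$,
and $|X(e,v)|=w(e,v)$.

\item For each vertex $v$ of $\Gamma$ take a vertex $z_v$ with $m(v)$
dangling edges. Join these edges, together with the edges of $X(e,v)$
and $Y(e,v)$ for all $e$ incident with $v$, to the dangling edges of a
collector. Their number is even by the definition of $m(v)$.
\end{itemize}

The edges are joined to the collectors in the order given by the
drawing in the next proof. For fixed $\Delta$, the graph $G$ can be
constructed from $F$ in polynomial time.

\begin{proposition}\label{prop:structure}
The graph $G$ is obtained from a planar graph by $3$-sums with graphs
of treewidth at most $8$.
\end{proposition}

\begin{proof}
In the selector of each edge $e$ contract all vertices other than the
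terminals to one vertex $\sigma_e$. We draw the resulting graph along
$\Gamma$. The collector of $v$ is drawn in a small disc around $v$,
with $z_v$ next to it, attached to $m(v)$ consecutive dangling edges.
Along an edge $e=uv$ we draw two parallel lanes between the two discs.
The first lane contains $Y(e,u)$, the path $a'a\sigma_ecc'$, and
$Y(e,v)$, in this order. The second contains $X(e,u)$, the vertex $b'$,
and $X(e,v)$. The path $\sigma_ebb'$ runs between the lanes. Each
bundle is joined to consecutive dangling edges of its collector, so
there are no crossings.

The vertex $\sigma_e$ has only the three neighbours $a$, $b$, and $c$.
Replacing it with the triangle $abc$ therefore preserves planarity. We
recover $G$ by $3$-sums along these triangles with the graphs of
Lemma~\ref{lem:width}.
\end{proof}

\begin{proposition}\label{prop:reduction}
The graph $G$ has a colouring if and only if $F$ is satisfiable.
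\end{proposition}

\begin{proof}
Suppose that the bundles $X(e,v)$ and $Y(e,v)$ are properly coloured by
$\phi$, and put $S(e,v)=\phi(X(e,v))\oplus\phi(Y(e,v))$. By
Proposition~\ref{prop:selector} and Lemma~\ref{lem:collector}, $\phi$
extends to a colouring of $G$ if and only if the following two
conditions hold.
\begin{itemize}
\item[(i)] For each edge $e=uv$ of $\Gamma$, the sets $\phi(X(e,u))$
and $\phi(X(e,v))$ are disjoint, and their union equals $\phi(Y(e,u))$
or $\phi(Y(e,v))$.
\item[(ii)] For each vertex $v$ of $\Gamma$, the set
$\bigoplus_{e\ni v}S(e,v)$ has exactly $m(v)$ elements.
\end{itemize}
Indeed, the set in (ii) consists of the colours that have to appear at
$z_v$.

Assume that $G$ has a colouring. Direct each edge $e$ of $\Gamma$ away
from an end $u$ for which $\phi(Y(e,u))$ is the union in (i). If $e$
leaves $v$, then $|S(e,v)|=\ow(e,v)$. If $e$ enters $v$, then
$|S(e,v)|\le|X(e,v)|+|Y(e,v)|=\ow(e,v)+2w(e,v)$. Condition (ii) thus
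gives
$$
m(v)\le\sum_{e\ni v}\ow(e,v)+2\sum_{e\text{ enters }v}w(e,v).
$$
Hence the orientation is admissible, and $F$ is satisfiable by
Lemma~\ref{lem:orient}.

Conversely, take a satisfying assignment of $F$. Direct the cycles of
true variables clockwise and the other cycles anticlockwise. In each
clause choose one true literal, direct its edge towards the clause
vertex, and direct the other edges away from the clause vertex. If an
occurrence vertex represents a chosen literal, then the only edge
entering it is its marked edge; for such an edge put $g(e)=2$. For all
other edges put $g(e)=1$. At every vertex $v$ the values of $g$ on the
entering edges now sum to $d(v)$.

We claim that there are sets of colours $S(e,v)$, pairwise disjoint at
each vertex $v$, such that for every edge $e$ directed from $u$ to $v$
\begin{equation}\label{eq:sets}
\begin{gathered}
|S(e,u)|=w(e,v),\qquad |S(e,v)|=w(e,u)+2g(e),\\
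|S(e,u)\cap S(e,v)|=g(e).
\end{gathered}
\end{equation}
We call $S(e,u)$ the \emph{tail set} and $S(e,v)$ the \emph{head set}
of $e$. The sizes prescribed at a vertex $v$ sum to
$m(v)\le 7\le\Delta$.

At each occurrence vertex choose any three disjoint sets of the
prescribed sizes. Next consider the intermediate vertices $v_1$, $v_2$,
and $v_3$ on a directed path $v_0v_1v_2v_3v_4$ between consecutive
occurrence vertices. The tail set of $v_0v_1$ has been chosen and
consists of one colour. The head set of $e=v_3v_4$ has also been
chosen, and it has $1+2g(e)\le 5$ colours. Form the tail set of $e$
from $g(e)$ colours inside this head set and $w(e,v_4)-g(e)\le 2$
colours outside it. Then choose the one-element tail sets of $v_1v_2$
and $v_2v_3$ so that consecutive edges of the path have disjoint tail
sets. At most four colours are forbidden in either choice.

At a clause vertex, the tail set of the entering edge has been chosen
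and consists of one colour. Each of the at most two leaving edges has a
head set of three colours, from which its one-element tail set must be
taken. We choose these greedily so that the tail sets of all edges
incident with the clause vertex are distinct.

Only the head sets at intermediate and clause vertices are now missing.
Each such vertex $v$ is entered by exactly one edge $e$, and
$w(e,v)=g(e)=1$. The tail set of $e$ is a single colour, which lies in
none of the sets already chosen at $v$. Since $m(v)\le\Delta$, we can
extend it to a head set of the prescribed size that is disjoint from
those sets. This proves the claim.

Finally, for an edge $e$ directed from $u$ to $v$, colour $X(e,v)$ with
the colours of $S(e,u)$, colour $X(e,u)$ with any $w(e,u)$ other
colours, and put
$$
\phi(Y(e,u))=\phi(X(e,u))\cup\phi(X(e,v)),\qquad
\phi(Y(e,v))=S(e,u)\oplus S(e,v).
$$
By \eqref{eq:sets}, both these sets have $w(e,u)+w(e,v)$ elements, as
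required. Condition~(i) is satisfied, and at either end of $e$ the
symmetric difference of the colour sets of $X$ and $Y$ is the chosen
set $S$. The sets $S$ at a vertex $v$ are disjoint and have $m(v)$
elements in total, so (ii) is satisfied as well. Thus $G$ has a
colouring.
\end{proof}

We are ready for our main result.

\begin{theorem}\label{thm:main}
For every $\Delta\ge 7$, deciding whether a graph of maximum degree
$\Delta$ is $\Delta$-edge-colourable is NP-complete
\begin{itemize}
\item[{\rm(i)}] for graphs with no $K_{10}$ minor, parallel edges being
allowed, and
\item[{\rm(ii)}] for simple graphs with no $K_t$ minor, where
$t=\max\{10,\Delta+2\}$.
\end{itemize}
In particular, computing the chromatic index is NP-hard for simple
graphs of maximum degree $7$ with no $K_{10}$ minor.
\end{theorem}

\begin{proof}
The problem belongs to NP. Neither a planar graph nor a graph of
treewidth at most $8$ has a $K_{10}$ minor. Statement (i) therefore
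follows from Propositions~\ref{prop:structure}
and~\ref{prop:reduction}.

For (ii), cut one edge of $K_{\Delta,\Delta}$ into two dangling edges.
The resulting multipole has a colouring, and by the parity lemma its
dangling edges always have the same colour. Inserting a copy of it into
every edge of $G$ thus produces a simple graph $G'$ of maximum degree
$\Delta$, which has a colouring exactly when $G$ has one. Each
insertion is a $2$-sum with a subdivision of $K_{\Delta,\Delta}$, a
graph of treewidth $\Delta$. Hence $G'$ is built by $2$-sums and
$3$-sums from a planar graph and graphs of treewidth at most $t-2$, and
so it has no $K_t$ minor.
\end{proof}

By the result on degenerate graphs quoted in the introduction, the
number $t$ in (ii) has to grow with $\Delta$. The proof also shows that
the excluded minor can be chosen almost planar.

\begin{corollary}\label{cor:crossing}
There is a graph $H$ with crossing number $1$ such that
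$7$-edge-colourability is NP-complete for simple graphs of maximum
degree $7$ with no $H$ minor.
\end{corollary}

\begin{proof}
Take a $4$-connected plane triangulation of treewidth at least $9$.
Choose two faces with a common edge and join their two vertices not on
that edge. The resulting graph $H$ is simple and $4$-connected, can be
drawn with one crossing, and has too many edges to be planar. For
$\Delta=7$ it is therefore not a minor of any summand of $G'$, and
consequently not a minor of $G'$.
\end{proof}

The crossing number in this corollary is best possible unless
$\mathrm{P}=\mathrm{NP}$. Excluding a planar graph bounds the treewidth
(see \cite{Diestel}), and then the algorithm of Bodlaender
\cite{Bodlaender} applies.

\section{Below degree 7}

We end with the cases that our construction does not reach. Negators
and collectors exist for every $\Delta\ge 3$. Seven colours are
required at the occurrence vertices, where each of the three incident
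edges contributes one colour to $m(v)$ and the demand contributes four
more. We do not know whether $\Delta$-edge-colourability is NP-complete
on a proper minor-closed class for any $\Delta\in\{3,4,5,6\}$. For
$\Delta=3$ this is essentially the question whether snarks with an
excluded minor can be recognised in polynomial time.

The excluded complete graph can probably be made smaller. For simple
graphs of maximum degree $7$ the problem is trivial when $K_5$ is
excluded \cite{FGW} and NP-complete when $K_{10}$ is excluded, which
leaves $K_6,\dots,K_9$ open. Finally, our graphs contain many disjoint
nonplanar subgraphs, so their genus is unbounded. Theorem~\ref{thm:main}
therefore leaves the complexity of edge colouring on a fixed surface
undecided.

\begin{thebibliography}{99}

\bibitem{Bodlaender} H.~L. Bodlaender, \emph{Polynomial algorithms for
graph isomorphism and chromatic index on partial $k$-trees},
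J. Algorithms 11 (1990), 631--643.

\bibitem{CN} M.~Chrobak and T.~Nishizeki, \emph{Improved edge-coloring
algorithms for planar graphs}, J. Algorithms 11 (1990), 102--116.

\bibitem{Diestel} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer,
2017.

\bibitem{FGW} J.~Feng, Y.~Gao, and J.~Wu, \emph{The edge colorings of
$K_5$-minor free graphs}, Discrete Math. 344 (2021).

\bibitem{FMSS} C.~M.~H. de Figueiredo, A.~A. de Melo, D.~Sasaki, and
A.~Silva, \emph{Revising Johnson's table for the 21st century},
Discrete Appl. Math. 323 (2022), 184--200.

\bibitem{Fiol} M.~A. Fiol, \emph{A Boolean algebra approach to the
construction of snarks}, in: Graph Theory, Combinatorics, and
Applications, Vol.~1, Wiley, 1991, 493--524.

\bibitem{GS} S.~Gr\"unewald and E.~Steffen,
\emph{Chromatic-index-critical graphs of even order}, J. Graph Theory
30 (1999), 27--36.

\bibitem{HD} R.~A. Hearn and E.~D. Demaine, \emph{Games, Puzzles, and
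Computation}, A~K~Peters, 2009.

\bibitem{Holyer} I.~Holyer, \emph{The NP-completeness of
edge-coloring}, SIAM J. Comput. 10 (1981), 718--720.

\bibitem{IKMMS} Y.~Inoue, K.~Kawarabayashi, A.~Miyashita, B.~Mohar, and
T.~Sonobe, \emph{Three-edge-coloring projective planar cubic graphs: a
generalization of the Four Color Theorem}, in: Proc. FOCS 2024.

\bibitem{Johnson} D.~S. Johnson, \emph{The NP-completeness column: an
ongoing guide}, J. Algorithms 6 (1985), 434--451.

\bibitem{Kaminski} M.~Kami\'nski, \emph{MAX-CUT and containment
relations in graphs}, Theoret. Comput. Sci. 438 (2012), 89--95.

\bibitem{LG} D.~Leven and Z.~Galil, \emph{NP completeness of finding
the chromatic index of regular graphs}, J. Algorithms 4 (1983), 35--44.

\bibitem{Lichtenstein} D.~Lichtenstein, \emph{Planar formulae and their
uses}, SIAM J. Comput. 11 (1982), 329--343.

\bibitem{MRS} J.~Maz\'ak, J.~Rajn\'ik, and M.~\v{S}koviera,
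\emph{Morphology of small snarks}, arXiv:2112.04335 (2021).

\bibitem{RS} N.~Robertson and P.~D. Seymour, \emph{Excluding a graph
with one crossing}, in: Graph Structure Theory, Contemp. Math. 147,
Amer. Math. Soc., 1993, 669--675.

\bibitem{SZ} D.~P. Sanders and Y.~Zhao, \emph{Planar graphs of maximum
degree seven are class~I}, J. Combin. Theory Ser. B 83 (2001),
201--212.

\bibitem{Seymour} P.~D. Seymour, \emph{Colouring series-parallel
graphs}, Combinatorica 10 (1990), 379--392.

\bibitem{V64} V.~G. Vizing, \emph{On an estimate of the chromatic class
of a $p$-graph}, Diskret. Analiz 3 (1964), 25--30.

\bibitem{V65} V.~G. Vizing, \emph{Critical graphs with a given
chromatic class}, Diskret. Analiz 5 (1965), 9--17.

\bibitem{Zhang} L.~Zhang, \emph{Every planar graph with maximum degree
$7$ is of class $1$}, Graphs Combin. 16 (2000), 467--495.

\end{thebibliography}

\end{document}
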